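# Exact Stability Margins of Asynchronous Sampled-Data Multi-Agent Networks With Time-Varying Delays

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper, we give a necessary and sufficient condition for the stability of networks of general linear subsystems that sample asynchronously and aperiodically, with time-varying delays and multiplicative measurement errors. Stability is required uniformly over networks of all sizes whose symmetric coupling matrix has its spectrum in a given range. We prove that it holds if and only if one frequency-domain multiplier separates a single sampler from the modes of the continuous-time network. The worst-case growth rate is approached by finite networks with periodic schedules. For exact measurements, it is also the limit of bounds given by linear matrix inequalities (LMIs) that do not depend on the network size. For equal periods with unknown clock offsets, we obtain a closed-form criterion. It yields the exact consensus region of double integrators on undirected graphs, which is strictly smaller than the synchronous one. An exact criterion for heterogeneous subsystems and directed links is also proved.

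## I. Introduction

When the agents of a network share a clock, sampling commutes with the coupling matrix. The network then splits into one small system per eigenvalue, and stability can be decided mode by mode [2], [3]. Independent clocks destroy this reduction. The samplers are diagonal in the basis of agents, the coupling is diagonal in its eigenbasis, and no basis suits both. The maximum allowable sampling period of an asynchronous network has therefore been estimated from below, with no means of telling how much is lost.

*Literature Review:* Three lines of work are relevant.

(1) Asynchronous networks. Xiao, Shi and Ren [1] derived a sufficient condition for general linear subsystems with asynchronous sampling, delays and measurement errors. They observed that no necessary and sufficient result was available for their system, and left directed links and heterogeneous dynamics for future work. Sufficient conditions for related models appear in [4]–[6].

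(2) Integral quadratic constraints (IQCs). Aperiodic samplers satisfy gain and passivity inequalities [8]–[10], which give stability tests through the IQC theorem [7]. Such tests are known to be exact when the uncertainty is enlarged to a whole class of norm-bounded or IQC-defined operators [11]–[13]. Closest in spirit to our result, Kharitenko and Scherer [14] proved that the Zames–Falb test becomes exact when a Lur'e system is lifted to arbitrary dimension. We borrow their idea of realizing a dual solution in a larger dimension. Here the uncertainty consists only of actual samplers and a constant coupling matrix.

(3) Worst-case analysis. For a bounded set of matrices of fixed size, the worst growth rate is approached by periodic products [15], [16]. This fails in general when the size is unbounded. Gram matrices have been used to bound finite-horizon performance over all symmetric matrices with a given spectral range [17], [18]. Sums over aliased frequencies arise in the robustness of a single sampled-data loop [19], [20].

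*Contributions:* This paper determines the exact stability margin of the model of [1] in terms of the spectral range of the coupling.

First, we show that the existence of a multiplier for one sampler is necessary as well as sufficient (Theorem 1). We also prove a Berger–Wang formula over networks of all sizes. Failure of the criterion is thus witnessed by finite networks with periodic schedules, and is never due merely to growing transients. Theorem 2 turns the criterion into a convergent sequence of finite LMIs.

Second, for equal periods with unknown offsets, we find the exact set of Floquet exponents (Theorem 3). Asynchrony allows each aliased frequency to see a different eigenvalue of the coupling. For double integrators, this gives an explicit consensus region (Theorem 4).

Finally, we give an exact criterion for heterogeneous subsystems with directed or undirected links (Theorem 5).

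Section II states the stability results and Section III applies them to consensus. Section IV contains the extensions, Section V gives examples, and Section VI concludes. The proofs of Theorems 1 and 2 are in the Appendix.

*Notations:* $|\cdot|$ is the Euclidean norm, $\operatorname{sr}$ the spectral radius, and $\|\cdot\|_1$ the trace norm. Signal norms are $L^2$ norms, and $H^1=\{z:z,\dot z\in L^2\}$. A *multiplier* is a bounded operator on $L^2(\mathbb R;\mathbb R^d)$ that commutes with time shifts; we identify it with its frequency response. $C$ denotes constants that do not depend on the network.

## II. Multiplier-Based Asynchronous Stability

Following [1], consider $m$ subsystems with states $z_i\in\mathbb R^N$ and dynamics

$$\dot z_i=Az_i-\sum_{j=1}^m g_{ij}K\hat z_j,\qquad \hat z_j(t)=E^j_kz_j(t^j_k),\quad t\in[t^j_k+\tau^j_k,\ t^j_{k+1}+\tau^j_{k+1}).\tag{1}$$

The sequence $(t^j_k,\tau^j_k,E^j_k)_{k\in\mathbb Z}$ of sampling instants, delays and error factors is the *schedule* of subsystem $j$. It defines a linear operator $S_j:z_j\mapsto\hat z_j$. Different schedules are unrelated.

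**Assumption 1.** Every schedule has $t_k\to\pm\infty$ as $k\to\pm\infty$, and

1. $t_k\le t_k+\tau_k\le t_{k+1}\le t_k+h$;
2. $\tau_k\le\tau$;
3. $E_k\in\mathcal E$, where $\mathcal E$ is a compact set of matrices containing $I$.

**Assumption 2.** $\Lambda$ is either $[a,b]$ or $\{0\}\cup[a,b]$, with $0<a<b$. The matrix $A-\lambda K$ is Hurwitz for all $\lambda\in[a,b]$.

**Remark 1.**

1. The error bound $|z(t_k)-\hat z|^2\le\omega|\hat z|^2$ of [1], with $\omega<1$, corresponds to $\mathcal E=\{(I+\Delta)^{-1}:\|\Delta\|\le\sqrt\omega\}$.
2. We allow coinciding events for convenience. The periodic worst cases below can be perturbed to satisfy $\tau_k<t_{k+1}-t_k$, as in [1], because monodromy matrices depend continuously on event times.
3. The Hurwitz condition is necessary for uniform exponential stability, since arbitrarily fast sampling is admissible.

A *network* consists of a real symmetric matrix $G=[g_{ij}]$ of any size with spectrum in $\Lambda$, together with one schedule per subsystem. We always take $z\in\mathcal R=\operatorname{range}(G)\otimes\mathbb R^N$. This subspace is invariant, and it is the whole space if $0\notin\Lambda$.

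The full state $\mathbf z(t)$ consists of $z(t)$, the held values $\hat z(t^-)$, and the last sample of each subsystem taken before $t$, which may still be in transit. Define

$$\rho^*=\inf\big\{\rho:\ \exists C\text{ such that }|\mathbf z(t)|\le Ce^{\rho(t-s)}|\mathbf z(s)|\text{ for all networks and all }t\ge s\big\}.$$

System (1) is called *scale-free stable* if $\rho^*<0$.

Let $\Phi(t,s)$ be the map $z(s)\mapsto z(t)$ on $\mathcal R$ when all samples taken before $s$ are zero. A *common instant* is a time at which every subsystem samples with zero delay. Define

$$\rho_{\rm per}=\sup\frac1T\log\operatorname{sr}\Phi(T,0),\tag{2}$$

where the supremum is over all $T>0$ and all networks with $T$-periodic schedules and a common instant at $0$. Finally, put

$$H_\lambda(s)=(1+s)(sI-A+\lambda K)^{-1}\lambda K\quad(\lambda\in[a,b]),\qquad H_0=0 .$$

**Theorem 1.** *Under Assumptions 1 and 2, $\rho^*=\rho_{\rm per}$. Moreover, the following statements are equivalent.*

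*(a) $\rho_{\rm per}<0$.*

*(b) System (1) is scale-free stable.*

*(c) There are $\epsilon>0$ and a self-adjoint multiplier $\Pi$ on $L^2(\mathbb R;\mathbb R^{2N})$ such that, for every single schedule $S$ and every $z\in H^1(\mathbb R;\mathbb R^N)$,*

$$\left\langle\begin{bmatrix}z+\dot z\\ z-Sz\end{bmatrix},\ \Pi\begin{bmatrix}z+\dot z\\ z-Sz\end{bmatrix}\right\rangle\ge0,\tag{3}$$

*and, for every $\lambda\in\Lambda$ and almost every $\nu\in\mathbb R$,*

$$\begin{bmatrix}H_\lambda(\mathrm i\nu)\\ I\end{bmatrix}^*\Pi(\mathrm i\nu)\begin{bmatrix}H_\lambda(\mathrm i\nu)\\ I\end{bmatrix}\preceq-\epsilon I.\tag{4}$$

*Proof.* See the Appendix. ∎

**Remark 2.**

1. Condition (3) involves one sampler and no dynamics. Condition (4) involves one mode and no sampling. Together they replace the modal decomposition that asynchrony destroys.
2. If (c) fails, there are finite periodic networks with growth rates arbitrarily close to $\rho^*\ge0$. Hence the supremum of all $h$ satisfying (c) is the exact maximum allowable sampling period for uniform exponential stability.
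3. For $\mathcal E=\{I\}$, we have $\|z-Sz\|\le(h+\tau)\|\dot z\|$, so $\Pi=\operatorname{diag}((h+\tau)^2I,-I)$ satisfies (3). Thus (c) holds when $h+\tau$ is small.

We next give a finite test. Let $\mathcal E=\{I\}$, and suppose that $\delta=T/n$ divides $h$ and $\tau$. Drive one subsystem by $\dot z=Az+Kw$, with $w=w_l$ on $[l\delta,(l+1)\delta)$. Use a schedule $\sigma$ whose events lie in $\delta\mathbb Z$, and let $\hat z_l$ be the value held on that interval. With $y=(\mathbf z(0),w_0,\dots,w_{n-1})$, define matrices by

$$\xi:=(\mathbf z(0),\hat z_0,\dots,\hat z_{n-1},w_0,\dots,w_{n-1})=M_\sigma y,\qquad \mathbf z(T)=W_\sigma y,\qquad \mathbf z(0)=W_0y.$$

Only finitely many pairs $(M_\sigma,W_\sigma)$ occur.

Let $\Lambda_n$ consist of the points $a+j(b-a)/n$, $0\le j\le n$, together with $0$ if $0\in\Lambda$. Let the columns of $V_\lambda$ be a basis of the subspace of all $\xi$ with $w_l=-\lambda\hat z_l$ for every $l$. For $\lambda=0$, we also require $z(0)=0$ in this subspace. Let $\gamma_n(T)$ be the infimum of all $\gamma>0$ for which a symmetric matrix $\Pi$ satisfies

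$$W_\sigma^TW_\sigma-\gamma^2W_0^TW_0+M_\sigma^T\Pi M_\sigma\prec0\ \ \text{for all }\sigma,\qquad V_\lambda^T\Pi V_\lambda\succ0\ \ \text{for all }\lambda\in\Lambda_n.\tag{5}$$

Put $L=\|A\|+b\|K\|$ and $\varepsilon_n(T)=LT(9+2LT)e^{2LT}/\sqrt n$.

**Theorem 2.** *Let Assumptions 1 and 2 hold with $\mathcal E=\{I\}$ and with $h$ and $\tau$ rational. Then*

$$\rho^*=\inf_{T,n}\frac1T\log\big(\gamma_n(T)+\varepsilon_n(T)\big).$$

*In particular, (1) is scale-free stable if and only if $\gamma_n(T)+\varepsilon_n(T)<1$ for some $T$ and $n$.*

*Proof.* See the Appendix. ∎

Theorems 1 and 2 give convergent lower and upper bounds on $\rho^*$. The LMIs do not depend on $m$, but their number grows exponentially with $n$. We make no claim of numerical efficiency.

## III. Asynchronous Consensus

### A. Asynchronous sampling of relative states

Consider $n$ agents $\dot x_i=Ax_i+Bu_i$ on a connected undirected graph with positive weights $w_{ij}$. Each edge samples $x_i-x_j$ according to its own schedule, and

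$$u_i=-F\sum_jw_{ij}\,\widehat{(x_i-x_j)}.\tag{6}$$

Let $D$ be the incidence matrix with columns scaled by $\sqrt{w_{ij}}$. The Laplacian $DD^T$ has eigenvalues $0=\lambda_1<\lambda_2\le\dots\le\lambda_n$. As in [1], the edge state $z=(D^T\otimes I)x$ lies in $\mathcal R$ and satisfies (1) with $G=D^TD$ and $K=BF$.

**Corollary 1.** *Suppose that Assumptions 1 and 2 and Theorem 1(c) hold with $K=BF$ and $\Lambda=\{0\}\cup[a,b]$. Then, on every graph with $a\le\lambda_2\le\lambda_n\le b$, protocol (6) makes $x_i(t)-e^{At}\frac1n\sum_jx_j(0)$ decay exponentially, uniformly over graphs and schedules.*

*Proof.* The average $\bar x$ satisfies $\dot{\bar x}=A\bar x$, and $|x-\mathbf 1\otimes\bar x|\le|z|/\sqrt a$. Apply Theorem 1. ∎

The necessity in Theorem 1 concerns the coupling weights of model (1), which may have either sign. For graphs with positive weights, Corollary 1 is only a sufficient condition. Theorem 4 below is exact within that smaller class.

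### B. Equal periods with unknown offsets

Let $K=BF$ with a column $B$ and a row $F$; complex $A$, $B$, $F$ are allowed. Suppose that $t^i_k=\phi_i+kh$ with arbitrary offsets $\phi_i$, that $\tau^i_k=\tau\le h$, and that $\mathcal E=\{I\}$. Let $G$ be real symmetric with spectrum in $[a,b]$, where now $0\le a<b$. Assumption 2 is not needed.

A number $s\in\mathbb C$ is a *Floquet exponent* if (1) has a nonzero complex solution with $z(t+h)=e^{sh}z(t)$. Let $\Omega$ be the set of $s$ for which $e^{sh}$ is not an eigenvalue of $e^{Ah}$. For $s\in\Omega$, put

$$s_k=s+\frac{2\pi\mathrm ik}{h},\qquad \alpha_k(s)=F(s_kI-A)^{-1}B\;e^{-s_k\tau}\,\frac{1-e^{-s_kh}}{s_kh}=O(k^{-2}).$$

**Theorem 3.** *Within $\Omega$, the closure of the set of Floquet exponents of all such networks is exactly the set of $s$ for which*

$$1+\sum_{k\in\mathbb Z}\ell_k\,\alpha_k(s)=0\quad\text{for some sequence }\ell_k\in[a,b].\tag{7}$$

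Under synchronous sampling, the condition is (7) with all $\ell_k$ equal to one eigenvalue of $G$.

*Proof.* For a solution with exponent $s$, put $v_i=e^{-s\phi_i}Fz_i(\phi_i)$ and $U=\operatorname{diag}(e^{-2\pi\mathrm i\phi_i/h})$. In the Fourier series of $(F\hat z_i)_i$, the coefficient of $e^{s_kt}$ is

$$e^{-s_k\tau}\frac{1-e^{-s_kh}}{s_kh}\,U^kv.$$

The corresponding coefficient of $(Fz_i)_i$ is therefore $-\alpha_kGU^kv$. Summing this series at the instants $\phi_i$ gives

$$v+\sum_k\alpha_k(s)\,U^{-k}GU^kv=0.\tag{8}$$

Since $s\in\Omega$, the vector $v$ determines the solution. Hence $s$ is a Floquet exponent if and only if (8) has a solution with $|v|=1$. Multiplying (8) by $v^*$ gives (7), with $\ell_k=(U^kv)^*GU^kv\in[a,b]$. The set defined by (7) is closed in $\Omega$ by compactness.

Conversely, let $(\ell_k)$ be given, and take $\phi_j=jh/m$. The vectors $U^k\mathbf 1$, with $k$ taken modulo $m$, form an orthogonal basis. Let $G$ be the Hermitian matrix with these eigenvectors and with eigenvalues $\ell_k$, $-m/2<k\le m/2$. Then $v=\mathbf 1$ solves (8) exactly at the zeros of

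$$f_m=1+\sum_k\ell^{(m)}_k\alpha_k,$$

where $\ell^{(m)}$ is the $m$-periodic extension of these eigenvalues. The functions $f_m$ converge locally uniformly on $\Omega$ to the left side of (7). This limit is not identically zero, since it tends to $1$ as $\operatorname{Re}s\to\infty$. By Hurwitz's theorem, each of its zeros is a limit of zeros of $f_m$.

Finally, duplicate every subsystem with its offset, and replace $G$ by

$$\begin{bmatrix}\operatorname{Re}G&-\operatorname{Im}G\\ \operatorname{Im}G&\operatorname{Re}G\end{bmatrix}.$$

This real symmetric matrix is similar to $G\oplus\overline G$ through a transformation that mixes only the two copies of each subsystem. The transformation commutes with sampling, so the exponents are retained. ∎

### C. Consensus of double integrators

Let each agent be a double integrator, and use (6) with $F=[k_1\ \ k_2]$ and $k_1,k_2>0$. Every edge samples with period $h$ and its own offset, without delays or errors. Put

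$$p=k_2bh,\qquad q=\frac{k_1h}{k_2},\qquad q^*(p)=\sqrt{2p}\,\cot\sqrt{p/2}.$$

Under synchronous sampling, the monodromy matrix of the mode $\lambda=b$ has trace $2-p-pq/2$ and determinant $1-p+pq/2$. Consensus on all connected graphs with $\lambda_n\le b$ is then equivalent to $p<2$ and $q<2$; see also [3]. As $p$ increases from $0$ to $2$, $q^*(p)$ decreases from $2$ to $2\cot1\approx1.284$.

**Theorem 4.** *If $p<2$ and $q<q^*(p)$, consensus is reached on every connected graph with positive weights and $\lambda_n\le b$, for all offsets. If $p\ge2$ or $q>q^*(p)$, consensus fails for some such graph and some offsets.*

*Proof.* Normalize $h=1$, so that $b\alpha_k(s)=p(q+s_k)(1-e^{-s})/s_k^3$.

*(1) Sufficiency.* Fix a graph, and shrink the period and the offsets by a factor in $(0,1]$. The hypotheses are preserved, and for a small factor the edge system is stable by Remark 2. By continuity, it suffices to exclude Floquet exponents on the imaginary axis.

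If $e^s=1$, the held values are constant. Periodicity then forces zero accelerations and velocities, and the relative positions lie in both $\ker G$ and $\operatorname{range}G$. Hence $z=0$.

By conjugation, it remains to consider $s=2\mathrm iu$ with $0<u\le\pi/2$. Put $u_k=u+\pi k$ and $v=2/p>1$. Apply Theorem 3 with $a=0$. Separating real and imaginary parts in (7) gives numbers $\theta_k\in[0,1]$ with

$$\sum_k\frac{\theta_k}{u_k^2}=v,\qquad qM=2v\cot u,\qquad\text{where }M=\sum_k\frac{\theta_k}{u_k^3}.\tag{9}$$

Since $\sum u_k^{-2}=\sin^{-2}u$, we have $u<\pi/2$. Let $g(v)=v^{3/2}\tan(v^{-1/2})$, so that $q^*=2v/g(v)$. We claim that

$$M\le g(v)\cot u,\tag{10}$$

which contradicts (9) when $q<q^*$.

The series $g(v)=v+\frac13+\frac2{15v}+\cdots$ has positive coefficients. Thus $g$ is convex, and $g'(v)\ge g'(1)>0.62$ for $v\ge1$. For every real $\beta$,

$$M\le\beta v+\sum_k(u_k^{-1}-\beta)_+\,u_k^{-2}.$$

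The choices $\beta=1/u$, $1/(\pi+u)$ and $-1/(\pi-u)$ give, respectively,

$$M\le\frac vu,\qquad M\le\frac1{u^3}+\frac{v-u^{-2}}{\pi+u},\qquad M\le\frac{\cot u}{\sin^2u}+\frac{\sin^{-2}u-v}{\pi-u}.\tag{11}$$

If $u\le v^{-1/2}$, the first bound proves (10), because $u\cot u$ is decreasing.

If $v^{-1/2}<u\le1.08$, use the second bound. Its slope in $v$ is less than $1/\pi<0.62\cot1.08$, so it suffices to compare it with $g(v)\cot u$ at $v=\max\{1,u^{-2}\}$. For $u\le1$, the two are equal there. For $1\le u\le1.08$, their difference is at least

$$f(u)=\tan1\cot u-u^{-3}-\frac{1-u^{-2}}{\pi+1}.$$

Here $f(1)=0$, $f(1.08)>0.003$, and $f''<3-8+2<0$ on the interval. Thus $f\ge0$.

If $u\ge1.08$, the third bound and $v>1$ give

$$\frac{M}{\cot u}\le1+\cot^2u+\frac{\cot u}{\pi-u}.$$

The right side is decreasing, and it is below $1.55<\tan1\le g(v)$ at $u=1.08$. This proves (10).

*(2) Necessity.* If $p\ge2$ or $q\ge2$, a single edge already fails. So let $p<2$ and $q^*<q<2$.

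Take the complete bipartite graph with $m$ agents on each side and weights $b/(2m)$. Its largest Laplacian eigenvalue is $b$. Give edge $(i,j)$ the offset $(i+j)/m$ modulo $1$. Consider solutions in which one side has state $x$ and the other has state $-x$. Each agent then receives $b$ times the average of $m$ equally staggered samples of $-Fx$.

This is the network in the proof of Theorem 3 with $G=b\mathbf 1\mathbf 1^T/m$. Its exponents include the zeros of $1+b\sum_{k\in m\mathbb Z}\alpha_k$, which converges to $1+b\alpha_0$ as $m\to\infty$. By Hurwitz's theorem, it suffices to find a zero of this limit with positive real part.

We have

$$|b\alpha_0(\mathrm i\nu)|=2p\sqrt{q^2+\nu^2}\,\frac{|\sin(\nu/2)|}{\nu^3}.$$

This decreases on $(0,2\pi)$ and stays below $1$ afterwards. It exceeds $1$ at $\nu=\sqrt{2p}$, because $q>q^*$. The unique gain crossover $\nu_c$ therefore satisfies $\nu_c>\sqrt{2p}$, and so $q>\nu_c\cot(\nu_c/2)$. The phase margin $\arctan(\nu_c/q)-\nu_c/2$ is thus negative, and the Nyquist criterion gives the required zero. ∎

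## IV. Extensions

We now allow heterogeneous dynamics and directed links. Let

$$\dot z_i=A_iz_i-B_i\sum_jg_{ij}\,y_j,\qquad y_j=S_j(F_jz_j),\tag{12}$$

where the triples $(A_i,B_i,F_i)$ are chosen freely from a bounded set and the schedules satisfy Assumption 1. Let $G=cI+R$ with $\|R\|\le r$, where $c$ and $r>0$ are fixed. In the *directed* case, $R$ is any real matrix. In the *undirected* case, $R$ is symmetric. Scale-free stability is defined as before, on the whole state space.

The decoupled networks with $R=0$ must be scale-free stable, and we assume that they are. Each choice of a triple and a schedule then defines an operator $\mathcal T:w\mapsto y$ through

$$\dot z=Az-B(cy+w),\qquad y=S(Fz).$$

By Lemma 1 in the Appendix, these operators are causal and uniformly bounded on $L^2$.

**Theorem 5.** *System (12) is scale-free stable if and only if there are $\gamma>0$ and multipliers $\Pi_1=\Pi_1^*\succeq0$ and $\Pi_2=-\Pi_2^*$, with $\Pi_2=0$ in the directed case, such that*

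$$\langle w,\Pi_1w\rangle-r^2\langle y,\Pi_1y\rangle+\langle w,\Pi_2y\rangle\ge\gamma\|w\|^2\tag{13}$$

*for every $\mathcal T$, every $w\in L^2$, and $y=\mathcal Tw$.*

*Proof.* We use the notation and lemmas of the Appendix. Write $\mathbf T=\operatorname{diag}(\mathcal T_i)$.

*(1) Sufficiency.* Let $y=\mathbf Tw$ and $\theta\in[0,1]$, and sum the left side of (13) over the subsystems. At $(w,y)$ the sum is at least $\gamma\|w\|^2$. At $(\theta Ry,y)$ it is nonpositive, because $\|R\|\le r$ and $R\otimes\Pi_2$ is skew-adjoint. Subtracting gives

$$\|w\|\le C\|w-\theta R\mathbf Tw\|.\tag{14}$$

Starting at $\theta=0$, apply Neumann series in steps of a fixed size. It follows that $I-R\mathbf T$ has a causal inverse of norm at most $C$.

An additive forcing $f$ in (12) changes the output to $y=\mathbf Tw+y_f$, where $w=Ry$ and $y_f$ is the decoupled response to $f$. Hence $w=(I-R\mathbf T)^{-1}Ry_f$ and $\|w\|\le C\|f\|$. This gives property $\mathrm P(0)$, and Lemma 1 gives scale-free stability.

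*(2) Necessity.* Property $\mathrm P(0)$, with the forcing $-B_i(w-R\mathbf Tw)_i$ in subsystem $i$, gives (14) for $\theta=1$.

Consider tuples $w$ with $\|w\|=1$, put $y=\mathbf Tw$, and let $u$ be an arbitrary tuple of signals on additional indices. Let $P$ be the projection onto the original indices, and extend all tuples by zeros.

In the directed case, consider the operators $W=[w+u]-[ry]$. They form a convex, shift-invariant set. Lemma 2 gives an orthogonal $O$ with $\|w+u-rOy\|^2\le\|W\|_1$. Then $R=rPOP$ satisfies $\|w-Ry\|^2\le\|W\|_1$. By (14), $\|W\|_1\ge C^{-2}$. Lemma 3 now gives $\Pi_1$ with

$$\langle w,\Pi_1w\rangle+\langle u,\Pi_1u\rangle-r^2\langle y,\Pi_1y\rangle\ge C^{-2}.$$

Since $u$ is arbitrary, $\Pi_1\succeq0$. Taking $u=0$ gives (13).

In the undirected case, use pairs of signals and put $W=[(w+u,ry)]-[(ry,w+u)]$. Lemma 2 gives $O$ with

$$\|w+u-rOy\|^2+\|w+u-rO^Ty\|^2\le\|W\|_1.$$

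The symmetric matrix $R=rP(O+O^T)P/2$ again yields $\|W\|_1\ge C^{-2}$. Lemma 3 gives a block multiplier $\Pi$. Take $\Pi_1=\Pi_{11}-\Pi_{22}$ and $\Pi_2=2r(\Pi_{12}-\Pi_{12}^*)$, and conclude as before. ∎

## V. Examples

**Example 1 (Offsets alone destroy consensus).** In Section III-C, take $h=b=1$, $k_1=2.7$ and $k_2=1.8$. Then $p=1.8$ and $q=1.5$, so synchronous sampling gives consensus on every connected graph with $\lambda_n\le1$. However, $q^*(1.8)\approx1.36$. With staggered clocks, the disagreement grows exponentially on all sufficiently large complete bipartite graphs.

**Example 2 (The cost of asynchrony can be infinite).** Let $A=-I_2$, let $K$ be the rotation by $90^\circ$, and let $0<a<b<1$, $\tau=0$ and $\mathcal E=\{I\}$. In complex notation, $\dot z=-z-\mathrm iG\hat z$.

A synchronous sampling interval of length $d$ contracts every mode by a factor of at most $e^{-d}+b(1-e^{-d})<1$. Synchronous sampling, periodic or not, is therefore stable for every $h$.

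Now apply Theorem 3 with $\ell_k=a$ for $k>0$ and $\ell_k=b$ for $k\le0$. With $\sigma=sh$,

$$\alpha_k=\frac{\mathrm i\,(1-e^{-\sigma})}{(\sigma+2\pi\mathrm ik)\big(1+(\sigma+2\pi\mathrm ik)/h\big)}.$$

For $|\sigma|\le1$, the quantity $\alpha_k/(1-e^{-\sigma})$ is $1/(2\pi k)+O(k^{-2}+h^{-1})$ when $0<|k|\le h$, and $O(hk^{-2})$ when $|k|>h$. Hence

$$\sum_{k\ne0}\ell_k\alpha_k=(1-e^{-\sigma})\big(-R_h+O(1)\big),\qquad R_h=\frac{b-a}{2\pi}\log h.$$

At $\sigma=w/R_h$, the left side of (7) converges to $1+\mathrm ib-w$ as $h\to\infty$, locally uniformly in $w$. For large $h$, it therefore has a zero with $\operatorname{Re}s>0$, and some finite network diverges. The asynchronous margin is finite, although the synchronous margin is infinite.

## VI. Conclusions

This paper characterized the scale-free stability of asynchronous sampled-data networks by a condition on one sampler and one mode at a time. The condition is exact, and its failure is witnessed by finite periodic networks. We also obtained convergent LMIs, closed forms for unknown clock offsets, and an exact criterion for heterogeneous subsystems with directed links. Two questions remain open: an exact criterion for general linear agents when all graph weights are required to be positive, and efficient parametrizations of the multipliers satisfying (3).

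## Appendix

Write $\bar h=h+\tau$ and $S=\operatorname{diag}(S_i)$, and abbreviate $I\otimes A$ and $G\otimes K$ to $A$ and $GK$. Let $X$ be the restriction of $A-GK$ to $\mathcal R$. By Assumption 2, $\|e^{tX}\|\le Ce^{-\mu_0t}$ for some $\mu_0>0$. A synchronous, error-free and delay-free step of length $\eta$ has propagator

$$\Psi_\eta=I+\eta X+O(\eta^2).$$

We use the forced system

$$\dot z=Az-GKSz+f,\qquad f(t)\in\mathcal R.\tag{15}$$

Put $\Theta_i(t)=|\mathbf z_i(0)|+\int_0^t|\dot z_i|$, $\Theta=(\sum_i\Theta_i^2)^{1/2}$, and $L=\|A\|+b\|K\|\max_{\mathcal E}\|E\|$. The inequalities of Minkowski and Gronwall give

$$|\dot z|\le L\Theta+|f|,\qquad \Theta(t)\le e^{Lt}\Big(|\mathbf z(0)|+\int_0^t|f|\Big).\tag{16}$$

### Preliminary lemmas

Let $\|z\|_\rho$ be the $L^2$ norm of $e^{-\rho t}z$ on a half-line $(-\infty,T)$. Say that $\mathrm P(\rho)$ holds if

$$\|z\|_\rho+\|\dot z\|_\rho\le C\|f\|_\rho$$

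for all networks, all $T$, and all continuous solutions of (15) that vanish for $t\le0$.

**Lemma 1.**

1. *If $\|\Phi(t,s)\|\le Ce^{\rho(t-s)}$ for all networks, then $\mathrm P(\rho')$ holds for every $\rho'>\rho$.*
2. *$\mathrm P(0)$ implies $\mathrm P(-\mu)$ for some $\mu>0$.*
3. *$\mathrm P(\rho)$ implies $\rho^*\le\rho$.*

*Proof.* The sample in use at time $t$ was taken at some $t'\in[t-\bar h,t]$, and

$$|z_i(t')|^2\le\int_{t-\bar h}^t\big(|z_i|^2/\bar h+2|z_i||\dot z_i|\big).$$

Integrating over $t$ and summing over $i$ gives

$$\|Sz\|_\rho^2\le C\|z\|_\rho\big(\|z\|_\rho+\|\dot z\|_\rho\big).\tag{17}$$

(1) The formula $z(t)=\int_0^t\Phi(t,u)f(u)\,du$ and Young's inequality bound $\|z\|_{\rho'}$. Then (15) and (17) bound $\|\dot z\|_{\rho'}$.

(2) The function $y=e^{\mu t}z$ solves (15) with forcing $e^{\mu t}f+d$, where $d=\mu y+GK(Sy-e^{\mu t}Sz)$. By (17), $\|d\|_0\le C\mu(\|y\|_0+\|\dot y\|_0)$. This term can be absorbed when $\mu$ is small.

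(3) For an unforced solution, put $y(t)=z(t)-(1-t)_+z(0)$ for $t\ge0$, and $y(t)=0$ for $t<0$. Then $y$ solves (15) with a forcing that is supported in $[0,1+\bar h]$ and bounded by $C|\mathbf z(0)|$. Hence

$$\sum_i\sup_te^{-2\rho t}|y_i(t)|^2\le C\big(\|y\|_\rho+\|\dot y\|_\rho\big)^2\le C|\mathbf z(0)|^2.$$

Stored samples are at most $\bar h$ old, so $|\mathbf z(t)|\le Ce^{\rho t}|\mathbf z(0)|$. ∎

The proof uses only the boundedness of the system matrices and gains. It therefore also applies to (12) and to the block systems below.

For a tuple $\zeta\in\mathcal H^m$ in a real Hilbert space $\mathcal H$, put $[\zeta]=\sum_i\zeta_i\langle\zeta_i,\cdot\rangle$. Tuples may be padded with zeros. Concatenating scaled tuples produces convex combinations of these operators.

**Lemma 2.** *For $\zeta,\zeta'\in\mathcal H^m$, there is an orthogonal $m\times m$ matrix $O$ with $\|\zeta-O\zeta'\|^2\le\|[\zeta]-[\zeta']\|_1$.*

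*Proof.* Let $P=[\zeta]$ and $Q=[\zeta']$. By polar decomposition, the matrix $(\langle\zeta_i,\zeta'_j\rangle)$ has the same nonzero singular values as $P^{1/2}Q^{1/2}$. Therefore

$$\min_O\|\zeta-O\zeta'\|^2=\operatorname{tr}P+\operatorname{tr}Q-2\|P^{1/2}Q^{1/2}\|_1\le\operatorname{tr}(P^{1/2}-Q^{1/2})^2.$$

The Powers–Størmer inequality [21] states that the last quantity is at most $\|P-Q\|_1$ for all $P,Q\succeq0$. ∎

**Lemma 3.** *Let $\mathcal W$ be a convex set of finite-rank self-adjoint operators on $L^2(\mathbb R;\mathbb R^d)$, invariant under conjugation by time shifts. If $\|W\|_1\ge\gamma>0$ on $\mathcal W$, then some self-adjoint multiplier $\Pi$ satisfies $\operatorname{tr}\Pi W\ge\gamma$ on $\mathcal W$.*

*Proof.* By the Hahn–Banach theorem, some self-adjoint operator $\Pi$ with $\|\Pi\|\le1$ satisfies this inequality. The set of all such operators is convex, weak-∗ compact, and invariant under conjugation by shifts. The Markov–Kakutani theorem gives an element that commutes with all shifts. ∎

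### Proof of Theorem 1

Parts (1) and (2) show that (b) and (c) are equivalent. Parts (3)–(6) show that $\rho^*\le\rho_{\rm per}$. The reverse inequality is immediate, so (a) and (b) are equivalent.

Let $\mathbf H$ be the system that acts as $H_{\lambda_j}$ on the $j$th eigenvector of $G$. Thus $\mathbf He=y+\dot y$, where $y$ is the $L^2$ solution in $\mathcal R$ of $\dot y=Xy+GKe$.

**(1) Sufficiency of the multiplier.** Take a solution of (15) that vanishes for $t\le0$, and fix $T$. After time $T$, set $f=0$ and replace all schedules by fast synchronous sampling. A sample in transit at $T$ is discarded by shortening its delay to end at $T$. The new schedules are admissible, and the solution is unchanged up to $T$. Since $\operatorname{sr}\Psi_\eta<1$ for small $\eta$, it now belongs to $H^1(\mathbb R)$.

With $e=z-Sz$, we have $\dot z=Xz+GKe+f$. Hence $z+\dot z=\mathbf He+g$ with $\|g\|\le C\|f\|$. Sum (3) over the subsystems, pass to an orthonormal eigenbasis of $G$, and apply (4). This gives

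$$0\le-\epsilon\|e\|^2+C\|e\|\|g\|+C\|g\|^2.$$

Thus $\|e\|\le C\|f\|$ and $\|z\|_{H^1}\le C\|f\|$. So $\mathrm P(0)$ holds, and Lemma 1 gives (b).

**(2) Necessity of the multiplier.** Assume (b). By Lemma 1, shift invariance and density,

$$\|y\|_{H^1}\le C\|\dot y-Ay+GKSy\|\qquad\text{for all }y\in H^1(\mathbb R;\mathcal R).\tag{18}$$

Consider arbitrary tuples of the forms

$$\zeta_i=(z_i+\dot z_i,\ z_i-S_iz_i),\qquad \zeta'_j=(H_{\lambda_j}e_j,\ e_j),\quad\lambda_j\in\Lambda.$$

Given an orthogonal matrix $O$, form the network with $G=O\operatorname{diag}(\lambda_j)O^T$ and schedules $S_i$. Then $O\zeta'=(y+\dot y,e')$, where $y$ takes values in $\mathcal R$ and $\dot y=Xy+GKe'$.

Put $d=\|\zeta-O\zeta'\|$. Then $\|z-y\|_{H^1}\le d$ and $\|z-Sz-e'\|\le d$. By (17), $\|y-Sy-e'\|\le Cd$. Since

$$\dot y-Ay+GKSy=GK\big(e'-(y-Sy)\big),$$

inequality (18) gives $\|y\|_{H^1}\le Cd$. Consequently $\|\zeta\|+\|\zeta'\|\le Cd$.

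By Lemma 2, the trace norm is therefore bounded below by some $\gamma>0$ on the set

$$\mathcal W=\big\{[\zeta]-[\zeta']:\ \|\zeta\|^2+\|\zeta'\|^2=1\big\}.$$

This set is convex and shift-invariant. Let $\Pi$ be given by Lemma 3. Taking $\zeta'=0$ gives (3). Taking $\zeta=0$ gives (4) with $\epsilon=\gamma$.

**(3) Reduction to irreducible systems.** We begin with the standard reduction used in [16]. Let $\mathcal K=\{KE:E\in\mathcal E\}$. Over $\mathbb C$, put $A$ and all elements of $\mathcal K$ into a common block triangular form with irreducible diagonal blocks. Each diagonal block defines a system with sample gains in the corresponding block of $\mathcal K$, and it inherits the Hurwitz condition. We will show that every block satisfies

$$\|\Phi(t,s)\|\le Ce^{\rho_{\rm per}(t-s)}.\tag{19}$$

Lemma 1 then gives $\mathrm P(\rho)$ for every block and every $\rho>\rho_{\rm per}$. Treating the off-diagonal terms as forcing and using (17), we obtain $\mathrm P(\rho)$ for the whole system. Hence $\rho^*\le\rho_{\rm per}$.

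From now on, $A$, $K$, $\mathcal K$ and $N$ refer to one block. Call $\Phi(T,0)$ a *synchronized propagator* of duration $T$ if $0$ is a common instant. Schedules can be cut at any time, as in part (1), and then concatenated. For a fixed $G$, products of synchronized propagators are thus synchronized propagators. Each is a diagonal block of the monodromy matrix of a periodic network, so

$$\operatorname{sr}\Phi(T,0)\le e^{\rho_{\rm per}T}.\tag{20}$$

Note that $\rho_{\rm per}$ is finite, by (16) and the invertibility of $\Psi_\eta$.

If $\mathcal K=\{0\}$, then $N=1$ and (19) is immediate. Otherwise, Burnside's theorem shows that $I$, $A$ and $\mathcal K$ generate $\mathbb C^{N\times N}$. The words containing at least one factor from $\mathcal K$ span a nonzero ideal, so they span $\mathbb C^{N\times N}$.

**(4) Construction of a rank-one operator from clocks.** Call a family of operators on the spaces $\mathcal R$ *available* if it has the following property. For every $\epsilon>0$, each member is within $\epsilon$ of a finite sum $\sum c_\nu\Psi^\nu$ of synchronized propagators for its coupling matrix, where $\sum|c_\nu|$ and the durations are bounded uniformly over the family. The identity is allowed as a propagator of duration zero. Sums, products and uniform limits of available families are available.

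The operator $X$ is available, as the limit of $(\Psi_\eta-I)/\eta$. So is $X^{-1}=-\int_0^\infty e^{tX}dt$, which is a uniform limit of polynomials in $X$.

Let $P$ be the coordinate projection onto any set of subsystems. Compare two schedules on $[0,2\eta]$ with a common instant at $0$. In the first, only the subsystems outside this set sample again at $\eta$; in the second, all do. Their propagators differ by

$$\eta^2(GP\otimes K)X+O(\eta^3).$$

Thus $GP\otimes K$ is available, and so is $I\otimes A=X+G\otimes K$. Next, let the subsystems in the set use the gain $K'\in\mathcal K$ during one step. This changes $\Psi_\eta$ by $-\eta\,GP\otimes(K'-K)+O(\eta^2)$. Hence $GP\otimes K'$ is available for all $K'\in\mathcal K$.

Now fix $G$ of size $m$, and real unit vectors $u\in\operatorname{range}G$ and $v\in\mathbb R^m$. Choose a unit vector $u'$ with $Gu'=\theta u$ and $\theta\in[a,b]$. We build a network of size $2m+2$ from two copies of each subsystem and two extra subsystems, whose coordinate vectors are $e_1$ and $e_2$. Put

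$$J_\pm y=\frac{(y,\pm y,0,0)}{\sqrt2},\qquad c=\frac{a+b}2,\qquad\kappa=\frac{b-a}4,$$

$$Q=e_2e_1^T+J_-u'e_2^T+e_1v^TJ_-^T,\qquad G'=J_+GJ_+^T+c(I-J_+J_+^T)+\kappa(Q+Q^T).$$

The matrix $Q$ is a partial isometry acting on the orthogonal complement of $\operatorname{range}J_+$. Hence $G'$ has its spectrum in $\Lambda$, and $G'J_+=J_+G$.

Let $Z=\operatorname{diag}(I_m,-I_m,0,0)$, which is a difference of coordinate projections. Put $Y=G'Z$ and $Y_j=G'e_je_j^T$. Since $ZJ_-=J_+$ and $Ze_j=0$, direct computation gives

$$Y_j^2=cY_j,\qquad YY_2Y_1Y=\kappa^3\theta\,J_+uv^TJ_+^T.\tag{21}$$

By the first identity, $Y_j\otimes F$ is available for every word $F$ containing a factor from $\mathcal K$, and hence for every $F\in\mathbb C^{N\times N}$. The operators $Y\otimes A^lK'$ and $Y\otimes K'A^l$ are also available.

The ranges of the matrices $A^lK'$, with $l\ge0$ and $K'\in\mathcal K$, span a nonzero subspace that is invariant under $A$ and $\mathcal K$. By irreducibility, it is $\mathbb C^N$. Similarly, the matrices $K'A^l$ have no common null vector. Products $A^lK'FK''A^{l'}$ therefore span $\mathbb C^{N\times N}$. By the second identity in (21), the rank-one operators

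$$W=J_+uv^TJ_+^T\otimes F,\qquad F\text{ a matrix unit},\tag{22}$$

are available for $G'$, uniformly in $G$, $u$ and $v$.

**(5) Growth of synchronized propagators.** Let $\psi(T)$ be the supremum of the norms of all synchronized propagators of duration $T$. Choose one, $\Phi$, with $\|\Phi\|\ge\psi(T)/2$. Write it as an $N\times N$ array of $m\times m$ matrices $\Phi_{jk}$. Taking real or imaginary parts, we find indices $j,k$ and real unit vectors $u\in\operatorname{range}G$ and $v$ with

$$|v^T\Phi_{jk}u|\ge\beta\psi(T),\qquad\beta=\frac1{4N}.$$

Form $G'$ as in part (4). Give both copies of each subsystem its original schedule, and give the extra subsystems any schedule with an undelayed sample at $0$. The resulting propagator satisfies $\Phi'J_+=J_+\Phi$ and $\|\Phi'\|\le\psi(T)$. With the appropriate matrix unit in (22), the operator $W\Phi'/\psi(T)$ has rank one, norm at most $1$, and an eigenvalue $\varrho$ with $|\varrho|\ge\beta$.

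On the circle with center $\varrho$ and radius $\beta/2$, its resolvent has norm at most $2/\beta+4/\beta^2$. Any operator within $\beta^2/12$ of it therefore has an eigenvalue inside that circle. Approximate $W$ to this accuracy by $W'=\sum c_\nu\Psi^\nu$, with $\sum|c_\nu|\le C$ and durations at most $T_0$. Neither $C$ nor $T_0$ depends on $T$ or $G$. Then

$$\operatorname{sr}(W'\Phi')\ge\beta\psi(T)/2.$$

Expand $(W'\Phi')^l$ into synchronized propagators, whose durations lie in $[lT,l(T+T_0)]$. By (20),

$$|\operatorname{tr}(W'\Phi')^l|\le(2m+2)N\,C^l\,e^{l(\rho_{\rm per}T+|\rho_{\rm per}|T_0)}.$$

Every matrix $M$ satisfies $\operatorname{sr}M=\limsup_l|\operatorname{tr}M^l|^{1/l}$. The factor depending on $m$ disappears in this limit, and we obtain

$$\psi(T)\le Ce^{\rho_{\rm per}T}.\tag{23}$$

**(6) Removal of the common instant.** Write $\rho=\rho_{\rm per}$. Let $\Gamma$ be the supremum of $e^{-\rho(t-s)}\|\Phi(t,s)\|$ over all networks and all $0\le t-s\le T$. It is finite by (16). We bound it independently of $T$.

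Take $s=0$ and a small $\eta\in(0,h)$. For every sample with $t_k\ge0$, replace its sampling and arrival instants by their maxima with $\eta$. Precede these samples by a common instant at $0$ with gain $K$, and call the resulting propagator $\Phi^{\rm I}$. Let $\Phi^{\rm II}$ be obtained by inserting a second such common instant at $\eta$, just ahead of the modified samples. Both schedules are admissible.

Starting from $y$, both give $z(\eta)=\Psi_\eta y$. The values held afterwards, until the first modified samples arrive, are $y$ and $\Psi_\eta y$, respectively. They cancel in the combination

$$\Phi^{\rm II}(t,0)-\Phi^{\rm I}(t,0)\Psi_\eta=\Phi^{\rm I}(t,\eta)\,\Psi_\eta(I-\Psi_\eta).$$

For fixed small $\eta$, the matrices $\Psi_\eta$ and $I-\Psi_\eta$ have uniformly bounded inverses. By (23), $\|\Phi^{\rm I}(t,\eta)\|\le C_\eta e^{\rho t}$.

Let $z=\Phi(\cdot,0)z_0$ be the original solution. From time $\eta$ on, it solves the modified system with a forcing $f$. This forcing arises only from the differences $z_i(t^i_k)-z_i(\eta)$ with $0\le t^i_k<\eta$. It vanishes after $\eta+\bar h$, and $|f|\le C\eta|z_0|$ by (16). Thus

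$$z(t)=\Phi^{\rm I}(t,\eta)z(\eta)+\int_\eta^t\Phi^{\rm I}(t,u)f(u)\,du .$$

Together with (16) for $t\le\eta$, this gives $\Gamma\le C'_\eta+C\eta\Gamma$. Choosing $\eta$ with $C\eta\le1/2$ proves (19) and completes the proof. ∎

### Proof of Theorem 2

Let $\chi(T)=\sup|\mathbf z(T)|/|\mathbf z(0)|$ over all networks. This function is submultiplicative and locally bounded, so

$$\rho^*=\inf_T\frac1T\log\chi(T)=\lim_{T\to\infty}\frac1T\log\chi(T).$$

Since $\varepsilon_n(T)\to0$ as $n\to\infty$, it suffices to prove $\gamma_n(T)\le\chi(T)\le\gamma_n(T)+\varepsilon_n(T)$.

**(1) Exactness on the grid.** Call a network a *grid network* if its events lie in $\delta\mathbb Z$ and its spectrum lies in $\Lambda_n$. We show that $\gamma_n(T)$ is the supremum of $|\mathbf z(T)|/|\mathbf z(0)|$ over grid networks. The Gram-matrix argument is that of [17], [18].

Suppose that (5) holds. Along a trajectory, $w_l=-(G\otimes I)\hat z_l$. Passing to an eigenbasis of $G$ shows that $\sum_i\xi_i^T\Pi\xi_i\ge0$. Summing the first inequality of (5) over the subsystems then gives $|\mathbf z(T)|\le\gamma|\mathbf z(0)|$.

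Conversely, let $\gamma$ exceed the supremum. Let $\mathcal W$ be the convex hull of the following two sets of points:

- $(\xi\xi^T,\ |W_\sigma y|^2-\gamma^2|W_0y|^2)$, where $\xi=M_\sigma y$ and $|\xi|=1$;
- $(-\xi'\xi'^T,\ 0)$, where $\xi'\in\operatorname{range}V_\lambda$, $\lambda\in\Lambda_n$ and $|\xi'|=1$.

The set $\mathcal W$ is compact. Suppose that it meets $\{0\}\times[0,\infty)$. Then there are nonzero tuples of the two kinds with $[\xi]=[\xi']$, and Lemma 2 gives $\xi=O\xi'$. Hence $\xi$ is a nonzero trajectory of the grid network with $G=O\operatorname{diag}(\lambda_j)O^T$, and it satisfies $|\mathbf z(T)|\ge\gamma|\mathbf z(0)|$. This is a contradiction.

Strict separation now gives $\Pi$ and $\theta\ge0$ with $\operatorname{tr}\Pi W+\theta r<0$ for all $(W,r)\in\mathcal W$. By compactness, we may take $\theta>0$. Dividing by $\theta$ gives (5). In particular, $\gamma_n(T)\le\chi(T)$.

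**(2) Evaluation of the rounding error.** Take any network and a solution with $|\mathbf z(0)|=1$. Round all sampling and arrival instants down to $\delta\mathbb Z$. This preserves Assumption 1, and it preserves which events occur before $0$ and before $T$. Round the nonzero eigenvalues of $G$ to $\Lambda_n\setminus\{0\}$. The resulting matrix $G'$ has the same range as $G$, and $\|G'-G\|\le b/n$.

Let $\hat z'$ be obtained by applying the rounded schedules to $z$. On each grid interval, $\hat z'_i$ uses the sample that $\hat z_i$ uses at the end of that interval, with its sampling instant moved by less than $\delta$. Moving the instant changes the value by at most $\sqrt\delta\|\dot z_i\|$. The total variation of $\hat z_i$ on $[0,T)$ is at most $3\Theta_i(T)$. By (16), $\|\dot z\|\le L\sqrt Te^{LT}$, and therefore

$$\|\hat z'-\hat z\|_{L^2(0,T)}\le\sqrt\delta\,(3+LT)e^{LT}.$$

The function $z$ solves the grid network with forcing $f=G'K(\hat z'-\hat z)+(G'-G)K\hat z$, and

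$$\int_0^T|f|\le L\sqrt{T\delta}\,(4+LT)e^{LT}.$$

By (16), removing $f$ changes the full state at $T$ by at most $\sqrt3\,e^{LT}\int_0^T|f|$. Rounding the instants of the two stored samples contributes at most $\sqrt2\,L\sqrt{T\delta}\,e^{LT}$. Since $\sqrt{T\delta}=T/\sqrt n$, the total is at most $\varepsilon_n(T)$. Hence $\chi(T)\le\gamma_n(T)+\varepsilon_n(T)$. ∎
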